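# The α particle as a canonically quantized skyrmion without an ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isorotations of an SU(2) skyrmion are canonically quantized in closed form for an arbitrary field of baryon number $B\neq0$, in any representation. When no ansatz is imposed, the quantum energy is unbounded below for every coupling $e$ in every representation that contains a spin $j\ge1$. In the fundamental representation it is bounded below for $e\le4.63\sqrt{|B|}$. For $B=4$ and $e\le4.5$, which includes the value fitted to the nucleon, it attains its minimum among all fields of octahedral symmetry. The quantization gives this soliton two strictly positive pion masses, and it falls off exponentially if it approaches the vacuum uniformly. Octahedral symmetry and smoothness at the center force at least two nodes in the charge form factor.

## I. Introduction

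In Skyrme's model [1] a nucleus is a soliton of the pion field, and its baryon number is the degree of a map into $S^3$. Numerical minimization indicates that the $B=4$ soliton has octahedral symmetry [2], and the rational map ansatz gives a good approximation to it [3].

The usual quantization treats the soliton as a rigid body [4]. Fujii et al. [5] instead kept the operator ordering in the Lagrangian and found a negative mass correction. This correction depends on the representation of SU(2), and it generates a pion mass when the energy is varied after quantization [6]. The method has been applied to the deuteron [7] and extended to SU(3) [8].

Acus, Norvaišas and Riska [9] applied it to the $\alpha$ particle with the rational map ansatz. They derived the quantum Lagrangian by computer algebra and solved the radial equation numerically. They found an exponential tail, a form factor with two nodes, and a phenomenological preference for the fundamental representation. Later studies of the spectrum and form factor of $^4$He [10,11] were semiclassical and numerical. The existence theorems of Refs. [12,13] concern the classical energy.

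All these canonical calculations fix the angular dependence of the field, so they cannot tell whether the quantum energy has a minimum over three-dimensional fields. Below the ansatz is removed, with four results.

1. The quantum Hamiltonian of an arbitrary field is given by Eqs. (12)–(15).
2. Only the fundamental representation, or a sum of copies of it, can have a ground state. For it the critical coupling is of order $\sqrt{|B|}$.
3. For $B=4$ and $e\le4.5$ a minimizer exists among all fields of octahedral symmetry. It has finite moments of inertia and the positive pion masses (23).
4. The form factor of every $B=4$ field of this symmetry that is smooth at the center has at least two nodes.

The only numerical input is one angular integral from Ref. [3].

Section II collects the classical formulas and Section III contains the quantization. Stability is examined in Section IV, the $\alpha$ particle is treated in Section V, and Section VI is a discussion.

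## II. Classical fields and octahedral symmetry

With the normalization of Refs. [6,9] the Lagrangian density is

$$\mathcal L=\frac1N\Big(-\frac{f_\pi^2}{4}\operatorname{Tr}R_\mu R^\mu+\frac1{32e^2}\operatorname{Tr}[R_\mu,R_\nu]^2\Big),\qquad R_\mu=(\partial_\mu U)U^\dagger. \tag{1}$$

The representation enters through two sums over its irreducible components:

$$N=\tfrac23\sum j(j+1)(2j+1),\qquad \kappa=\frac{2}{15N}\sum j(j+1)(2j+1)(2j-1)(2j+3).$$

Thus $\kappa>0$ if some component has $j\ge1$, and $\kappa=0$ otherwise. Lengths are measured in units of $1/(ef_\pi)$, energies in $f_\pi/e$, and moments of inertia in $1/(e^3f_\pi)$.

Write $U=\exp(2iF\,\hat n\cdot J)$, where $F$ and $\hat n$ are arbitrary functions of position. Set $u=(\sigma,\phi)=(\cos F,\hat n\sin F)\in S^3$ and $\rho^2=\phi_1^2+\phi_2^2$. Then

$$R_i=2i\,r_i\cdot J,\qquad r_i=\sigma\partial_i\phi-\phi\,\partial_i\sigma-\phi\times\partial_i\phi .$$

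If $\vartheta,\chi$ are the polar angles of $\hat n$, the components of $\nabla u$ in an orthonormal frame on $S^3$ are

$$\xi_1=-\nabla F,\qquad \xi_2=\sin F\,\nabla\vartheta,\qquad \xi_3=\rho\,\nabla\chi .$$

Where the angles are undefined, any limiting frame may be used. Let $\xi_1^*=\xi_2\times\xi_3$, and cyclically. The classical mass and the baryon density are

$$m=m_2+m_4=\tfrac12\int|\xi|^2+\tfrac12\int|\xi^*|^2,\qquad \mathcal B=\frac{\det\xi}{2\pi^2}.$$

A field is called admissible if $m<\infty$ and $u-u_\infty\in L^6$, where $u_\infty=(1,0)$. For every such field $B=\int\mathcal B$ is an integer [14]. Moreover, for any continuous function $w$ on $S^3$ with mean $\langle w\rangle$,

$$\int w(u)\det\xi=2\pi^2B\,\langle w\rangle. \tag{2}$$

For smooth $w$, the form $(w-\langle w\rangle)\,\mathrm{vol}$ equals $d\omega$ for some two-form $\omega$. Since the forms $du^a\wedge du^b$ are closed and square integrable, $u^*d\omega=d(u^*\omega)$. Both $u^*\omega$ and its derivative are integrable, so the integral vanishes. Continuous $w$ follows by approximation. Weighted bounds based on (2) were used in Ref. [15].

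The identity $\xi_a\cdot\xi_a^*=\det\xi$ (no sum) gives the familiar relations

$$m_2m_4\ge(3\pi^2B)^2,\qquad m\ge6\pi^2|B|,\qquad D\equiv\int|\xi-\xi^*|^2=2m-12\pi^2B. \tag{3}$$

A field is called symmetric if it transforms under the full octahedral group $O_h$ as the $B=4$ rational map field does. Then $\sigma$ is invariant, $(\phi_1,\phi_2)$ transforms as the doublet spanned by $2z^2-x^2-y^2$ and $\sqrt3(x^2-y^2)$, and $\phi_3$ transforms as $xyz$.

The rational map supplies a symmetric trial field, with

$$m=2\pi\int_0^\infty\Big(r^2F'^2+8(1+F'^2)\sin^2F+I\,\frac{\sin^4F}{r^2}\Big)dr,\qquad I\simeq20.65$$

(Ref. [3]). The profile $F=2\arctan(b/r)^{5/2}$ gives

$$m_2=2\pi bc\cdot\tfrac{57}4,\qquad m_4=\frac{2\pi c}b\cdot\tfrac{16}{25}(50+I),\qquad c=\frac{4\pi}{25\sin(\pi/5)} .$$

With the best $b$, and using only $I<21$,

$$m_{\rm trial}<4.62\times6\pi^2. \tag{4}$$

## III. Canonical quantization of an arbitrary field

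As in Ref. [9], the collective coordinates are the three parameters $q$ of an isorotation, $U\to A(q)UA^\dagger(q)$. Until Eq. (12), $e=f_\pi=1$.

Define the rotation $O(x)$ by $J'_a\equiv UJ_aU^\dagger=(Oe_a)\cdot J$, and put

$$x_a=(1-O)e_a,\qquad X_a=x_a\cdot J,\qquad w_{a0}=\tfrac12x_a,\qquad w_{ai}=\tfrac12x_a\times r_i .$$

The inertia tensor and its inverse are

$$\lambda_{ab}=\int\sum_{\nu=0}^3w_{a\nu}\cdot w_{b\nu},\qquad g=\lambda^{-1}. \tag{5}$$

Here $\lambda$ is assumed finite. It is invertible for $B\ne0$ by Eq. (16) below. In principal axes $g$ has the diagonal elements $g_a$.

The ordering rule of Refs. [5,6,9] is $\partial_0G=\frac12\{\dot q^\alpha,\partial_\alpha G\}$. With the canonical commutation relations this is the operator $-i(\nabla G\cdot\nabla+\frac12\Delta G)$ for the metric $\lambda$ on SU(2). Equivalently,

$$\partial_0G=i[H_0,G],\qquad H_0=\tfrac12g^{ab}L_aL_b, \tag{6}$$

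where $L_a$ are the body-fixed isospin operators. For the rotated field it follows that $R_0=i(H_0-UH_0U^\dagger)$. The terms of the Lagrangian that contain time derivatives are

$$L_{\rm kin}=\frac1N\int\Big(\tfrac14\operatorname{Tr}R_0^\dagger R_0+\tfrac1{16}\sum_i\operatorname{Tr}[R_0,R_i]^\dagger[R_0,R_i]\Big). \tag{7}$$

This is a symmetric, left-invariant, second-order operator with the same leading part as $H_0$. It is real, because every representation of SU(2) is equivalent to its conjugate, and so it has no term linear in $L_a$. Hence $L_{\rm kin}=H_0+k$, where the constant $k$ is the expectation value of (7) for the constant wave function. This constant is the analogue of the quantum potential of a particle on an embedded manifold [16].

For a constant matrix $Y$ one has $H_0(AYA^\dagger)=A(\mathcal DY)A^\dagger$, with $\mathcal DY=\frac12\sum g_a[J_a,[J_a,Y]]$. Acting on the constant wave function, $R_0$ and $[R_0,R_i]$ therefore give $-iA\Theta A^\dagger$ and $iA\Xi_iA^\dagger$. In terms of the static field,

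$$\Theta=U\mathcal DU^\dagger=\tfrac12\sum_ag_a\big(X_a^2-[J_a,X_a]\big),$$

$$\Xi_i=\mathcal DR_i-U\mathcal D(U^\dagger R_i)+R_i\Theta=[R_i,\Theta]+\sum_ag_aX_a[J_a,R_i].$$

The Jacobi identity turns the last expression into

$$\Xi_i=\tfrac12\sum_ag_a\big([J_a,[X_a,R_i]]+\{X_a,[J'_a,R_i]\}\big).$$

Let $a\odot b=\frac12(ab^T+ba^T)$ and $S\cdot JJ=S_{ab}J_aJ_b$, and define

$$S_0=\tfrac12g^{ab}\,x_a\odot x_b,\qquad S_i=g^{ab}\,x_a\odot(Oe_b\times r_i). \tag{8}$$

Then

$$\Theta=-i\sum_ag_a(e_a\times w_{a0})\cdot J+S_0\cdot JJ,\qquad \Xi_i=-2i\sum_ag_a(e_a\times w_{ai})\cdot J-2S_i\cdot JJ. \tag{9}$$

For a real vector $v$ and a real symmetric matrix $S$, the matrix $Y=iv\cdot J+S\cdot JJ$ satisfies

$$\frac1N\operatorname{Tr}Y^\dagger Y=\tfrac12|v|^2+\tfrac18(\operatorname{tr}S)^2+\frac\kappa8\big[(\operatorname{tr}S)^2+2\operatorname{tr}S^2\big]. \tag{10}$$

Indeed, the cross terms cancel, and an invariant quadratic form in $S$ is fixed by its values at $S=1$ and $S=e_3e_3^T$. In the irreducible representation $j$ the corresponding traces are $(2j+1)j^2(j+1)^2$ and $(2j+1)j(j+1)(3j^2+3j-1)/15$.

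Let $W_\nu$ be the matrix with rows $g_aw_{a\nu}$. From $|x_a|^2=2e_a\cdot x_a$ and $x_a\cdot w_{ai}=0$ one finds $\operatorname{tr}S_0=2\operatorname{tr}W_0$ and $\operatorname{tr}S_i=-2\operatorname{tr}W_i$. Also $|\sum_a e_a\times g_aw_{a\nu}|^2=|W_\nu|^2-\operatorname{tr}W_\nu^2$. The part of $k$ that does not contain $\kappa$ is thus

$$k_0=\tfrac18\int\sum_\nu\big[|W_\nu|^2+(\operatorname{tr}W_\nu)^2-\operatorname{tr}W_\nu^2\big]\ \ge0. \tag{11}$$

By (5), the first term in the bracket integrates to $\operatorname{tr}g$. The other two sum to $2\sum g_ag_b\,e_c\cdot(w_{a\nu}\times w_{b\nu})$ over cyclic $(a,b,c)$. Since the cofactor matrix of $1-O$ is $4\phi\phi^T$,

$$w_{a0}\times w_{b0}=\phi_c\,\phi,\qquad w_{ai}\times w_{bi}=\phi_c(\phi\cdot r_i)\,r_i .$$

As in Refs. [5,6], the Lagrangian $H_0+k-m$ corresponds to the Hamiltonian $H_0-k+m$. With the coupling restored, the Hamiltonian of an arbitrary field in units of $f_\pi/e$ is

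$$H=m+e^4\big(\tfrac12g^{ab}L_aL_b-k\big), \tag{12}$$

$$k=k_0+\kappa k_1, \tag{13}$$

$$k_0=\tfrac18\operatorname{tr}g+\frac1{4\det\lambda}\int\Big[\phi\cdot\lambda\phi+\sum_i(\phi\cdot r_i)(\phi\cdot\lambda r_i)\Big], \tag{14}$$

$$k_1=\tfrac1{32}\int\sum_\nu\big[(\operatorname{tr}S_\nu)^2+2\operatorname{tr}S_\nu^2\big]. \tag{15}$$

The lowest eigenvalue at a given isospin $T$ is denoted by $E$. For $T=0$ it is $E=m-e^4k$.

For a rational map field the $\xi_a$ are orthogonal and $|\xi_2|=|\xi_3|$. If also $\lambda=\operatorname{diag}(a_1,a_1,a_0)$, the integrands in (11) and (15) reduce to the quantum density of Ref. [9]. For example, with $C=\operatorname{tr}g-\hat n\cdot g\hat n$, the nonzero eigenvalues of $S_0$ are $2\sin^2F/a_1$ and $2\sin^2F\,(C-1/a_1)$. They give the term $\frac18\sin^4F\,(3C^2-4C/a_1+4/a_1^2)$ found there. The conjecture of Ref. [9] that this density holds for other rational maps is therefore correct when two principal moments coincide, and Eqs. (14) and (15) cover the remaining cases.

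## IV. Stability and the choice of representation

### A. The fundamental representation

The rows of $W_0$ are orthogonal to $\hat n$ and those of $W_i$ to $r_i$, so each $W_\nu$ has rank at most two. Then $(\operatorname{tr}W)^2-\operatorname{tr}W^2$ is twice the product of two eigenvalues, and by Schur's inequality it is at most $|W|^2$. Equation (11) gives $k_0\le\frac14\operatorname{tr}g$.

The vector $w_{30}$ has length $\rho$ and points along the third direction of the frame, so

$$\lambda_{33}=\int\rho^2(1+|\xi_1|^2+|\xi_2|^2).$$

Now $2|\det\xi|\le(|\xi_1|^2+|\xi_2|^2)^{1/2}|\xi^*|$. Multiply by $\rho$, integrate, and use (2) with $\langle\rho\rangle=2/3$. The Schwarz inequality yields

$$2m_4\,\lambda_{33}\ge(8\pi^2B/3)^2. \tag{16}$$

The third axis is arbitrary, and only the derivative part of $\lambda$ has been used. For $\kappa=0$ it follows that

$$e^4k\le\theta\,m_4,\qquad \theta=\frac{27e^4}{128\pi^4B^2}. \tag{17}$$

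Together with (3) this gives, for every field and every isospin,

$$E\ge m_2+(1-\theta)m_4\ge6\pi^2|B|\sqrt{1-\theta}\qquad(\theta\le1). \tag{18}$$

The condition $\theta\le1$ holds for $e\le4.63\sqrt{|B|}$.

The power of $B$ is optimal. Take $|B|$ disjoint copies of a compactly supported hedgehog of size $b\to0$. Then $m\simeq c_1|B|/b$, and the inertia tensor is isotropic with $\lambda\simeq c_2|B|b$. For isotropic $\lambda$, Eq. (14) gives $k\ge3/(8\lambda)$. The $T=0$ energy therefore tends to $-\infty$ if $3e^4>8c_1c_2B^2$.

### B. Higher representations

Let $\kappa>0$. Take a smooth field of degree $B$ that equals the vacuum outside a bounded set and has the constant value $F=\pi/4$, $\vartheta=\pi/2$, $\chi=0$ in some ball. Shrink it until

$$\lambda_{33}<\tfrac14e^2\sqrt\kappa .$$

Inside the ball replace $\chi$ by $\ell\zeta(x)$, where $\zeta\neq0$ is smooth with compact support, and let $\ell\to\infty$.

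In the ball $\xi_1=\xi_2=0$, so $B$, $m_4$ and $\lambda_{33}$ do not change. The mass increases by $\frac12D_\ell$, where $D_\ell=\frac12\ell^2\int|\nabla\zeta|^2$. The vectors $w_{3i}$ vanish in the ball, so $\lambda_{13}$ and $\lambda_{23}$ stay bounded.

For the unit vector $a$ at azimuth $\chi_a$ in the $(1,2)$ plane,

$$a\cdot\lambda a\ge\tfrac14\ell^2\int\sin^2(\ell\zeta-\chi_a)\,|\nabla\zeta|^2 .$$

By the Riemann–Lebesgue lemma this tends to infinity uniformly in $\chi_a$. Consequently $g\to e_3e_3^T/\lambda_{33}$.

In the ball $O$ is a quarter turn about an axis orthogonal to $e_3$, and $r_i$ is parallel to $x_3$. Hence $|x_3|=\sqrt2$, while $Oe_3\times r_i$ is orthogonal to $x_3$ and has length $|r_i|/\sqrt2$. From (8),

$$(\operatorname{tr}S_i)^2+2\operatorname{tr}S_i^2=\big(\lambda_{33}^{-2}+o(1)\big)|r_i|^2 .$$

All other contributions to $k$ are nonnegative, and the rotational term in (12) stays bounded. Therefore

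$$E\le O(1)+D_\ell\Big(\frac12-\frac{e^4\kappa}{32\lambda_{33}^2}+o(1)\Big)\longrightarrow-\infty. \tag{19}$$

**If the representation contains a spin $j\ge1$, the energy is unbounded below for every $e>0$, every $B\ne0$ and every isospin.** Octahedral symmetry does not prevent the collapse, since the same construction can be made in 48 balls related by the group.

## V. The α particle

In subsections A–C, $\kappa=0$, $T=0$ and $e\le4.5$. The set of admissible symmetric fields with $B=4$ is denoted by $\mathcal A$.

### A. Sign of the generated masses

For $u\in\mathcal A$ the inertia tensor is $\operatorname{diag}(\lambda_1,\lambda_1,\lambda_3)$. The part of (14) that contains $\phi\times\partial_i\phi$ is odd under $x\to-x$ and integrates to zero. What remains is a function of four integrals $Z=(\lambda_1,\lambda_3,P_\perp,P_3)$:

$$k=K(Z)=\tfrac18(2g_1+g_3)+\tfrac14\big(g_1g_3P_\perp+g_1^2P_3\big), \tag{20}$$

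$$\begin{aligned}
\lambda_1&=\tfrac12\int\big[(\rho^2+2\phi_3^2)(1+|\xi_1|^2)+\phi_3^2|\xi_2|^2+|\phi|^2|\xi_3|^2\big],\\
\lambda_3&=\int\rho^2(1+|\xi_1|^2+|\xi_2|^2),\\
P_\perp&=\int\big[\rho^2(1+|\xi_1|^2)-\sigma\rho\phi_3\,\xi_1\cdot\xi_2\big],\\
P_3&=\int\big[\phi_3^2(1+|\xi_1|^2)+\sigma\rho\phi_3\,\xi_1\cdot\xi_2\big].
\end{aligned}$$

Write $Z=\int z$. The density $z$ is the sum of a part without derivatives and a quadratic form in $\nabla u$ whose coefficients are smooth in $u$ and of order $|\phi|^2$.

Admissibility does not require $t_\perp=\int\rho^2$ or $t_3=\int\phi_3^2$ to be finite. Let $Z_R$ denote $Z$ with these two integrals restricted to $|x|<R$, and define $k=\lim_{R\to\infty}K(Z_R)$. Then $k=0$ if $t_\perp=\infty$, and $k=1/(8\lambda_3)$ if only $t_3=\infty$. The bound (17) remains valid.

*An a priori bound.* By (4) and $k\ge0$, only fields with $E<4.62\times6\pi^2$ need be considered. For $e\le4.5$ one has $\theta<1/18$. In units of $6\pi^2$, Eqs. (3) and (18) give

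$$4/m_4+\tfrac{17}{18}m_4<4.62,$$

so that $m_4<3.77$ and $m<4.62+m_4/18<4.83$. Thus

$$m\le4.83\times6\pi^2,\qquad D\le9.96\,\pi^2. \tag{21}$$

*Positivity of $P_\perp$ and $P_3$.* These integrands have no definite sign, but (21) controls them. Put $\delta_a=\xi_a-\xi_a^*$. Then

$$\xi_1\cdot\xi_2=\xi_1\cdot\delta_2,\qquad \det\xi=|\xi_1|^2-\xi_1\cdot\delta_1 .$$

With $y=\phi_3^2(1-4\sigma^2\rho^2)\in[0,1]$,

$$\phi_3^2|\xi_1|^2+\sigma\rho\phi_3\,\xi_1\cdot\xi_2\ \ge\ y|\xi_1|^2-\tfrac1{16}|\delta_2|^2\ \ge\ \tfrac38\,y\det\xi-\tfrac1{16}\big(|\delta_1|^2+|\delta_2|^2\big).$$

The second step states that $\frac58y|\xi_1|^2+\frac38y\,\xi_1\cdot\delta_1+\frac1{16}|\delta_1|^2\ge0$, which holds because $\frac9{64}y\le\frac5{32}$.

On $S^3$ one has $\langle\phi_3^2\rangle=1/4$ and $\langle\sigma^2\rho^2\phi_3^2\rangle=1/96$, so $\langle y\rangle=5/24$. By (2), the derivative part of $P_3$ is at least

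$$\tfrac58\pi^2-\tfrac1{16}D\ \ge\ \pi^2/400 .$$

For $P_\perp$ the same argument applies with $y=\rho^2(1-4\sigma^2\phi_3^2)$, whose mean is $11/24$. The derivative parts of $P_\perp$ and $P_3$ are therefore positive for every $B=4$ field that obeys (21).

*Monotonicity of $K$.* Differentiation of (20) gives

$$\begin{aligned}-8\,dK={}&2g_1^2\,d\lambda_1+g_3^2\,d\lambda_3-2g_1g_3\,dP_\perp-2g_1^2\,dP_3\\&+2g_1^2(g_3P_\perp+2g_1P_3)\,d\lambda_1+2g_1g_3^2P_\perp\,d\lambda_3 .\end{aligned}$$

When the density $z$ is substituted for $dZ$, the first line becomes the sum of squares

$$(g_1-g_3)^2\rho^2+\big|(g_3-g_1)\rho\,\xi_1+g_1\sigma\phi_3\,\xi_2\big|^2+\big(g_1^2\phi_3^2|\phi|^2+g_3^2\rho^2\big)|\xi_2|^2+g_1^2|\phi|^2|\xi_3|^2 .$$

The second line is nonnegative whenever $P_\perp,P_3\ge0$. At every such $Z$ with $\lambda_1,\lambda_3>0$, therefore,

$$-e^4\,\nabla K(Z)\cdot z=\tfrac12\mu_\perp^2\rho^2+\tfrac12\mu_3^2\phi_3^2+\tfrac12Q_Z(u;\nabla u). \tag{22}$$

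Here $Q_Z$ is a nonnegative quadratic form in $\nabla u$ with coefficients of order $|\phi|^2$, and

$$\mu_\perp^2=\frac{e^4}4\Big[(g_1-g_3)^2+g_1g_3(g_1+2g_3)P_\perp+2g_1^3P_3\Big],\qquad \mu_3^2=\frac{e^4}2g_1^2\big(g_3P_\perp+2g_1P_3\big). \tag{23}$$

Both masses are strictly positive for a field with finite $Z$ that obeys (21). For a hedgehog the two expressions coincide and reduce to the isospin-zero pion mass of Ref. [6].

### B. Existence of the soliton

Let $u_\ell$ be a minimizing sequence in $\mathcal A$. It may be assumed to obey (21). Along a subsequence, $u_\ell\to u$ almost everywhere and $\nabla u_\ell\rightharpoonup\nabla u$ in $L^2$. The limit is symmetric.

By the weak continuity of minors [17], the $2\times2$ minors converge weakly in $L^2$. The determinants, which satisfy $|\det\xi|\le|\xi^*|^{3/2}$, converge weakly in $L^{4/3}$. In particular $u$ is admissible and $m(u)\le\liminf m(u_\ell)$. The same holds for the limit of any sequence of translates.

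*No baryon number escapes.* The argument uses a decomposition into cubes, as in Ref. [13]. Choose a continuous $w\ge0$ supported in $\sigma\le0$, with $\langle w\rangle=1$. For each cube $\mathcal C$ of the unit lattice let

$$\epsilon(\mathcal C)=\int_{\mathcal C}\big(|\xi|^2+|\xi^*|^2+|u_\ell-u_\infty|^6\big).$$

By the Sobolev inequality, $\sum\epsilon(\mathcal C)$ is bounded uniformly in $\ell$.

If $\epsilon(\mathcal C)\le\delta$ with $\delta$ small, the mean of $u_\ell$ over $\mathcal C$ is close to $u_\infty$. The Poincaré–Sobolev inequality then bounds the volume of $\{\sigma\le0\}\cap\mathcal C$ by a constant times $\epsilon^3$. Hölder's inequality gives $\int_{\mathcal C}|w\det\xi|\le\mathrm{const}\cdot\epsilon^{3/2}$. Fix $\delta$ so that all these cubes together contribute less than $1/2$ to $\int|w\mathcal B|$.

The number of remaining cubes is bounded. Along a subsequence they lie in finitely many balls of fixed radius, with centers $y_\ell^0=0,\,y_\ell^1,\dots,y_\ell^p$ whose mutual distances diverge. Let $u^s$ be the limit of $u_\ell(\cdot+y_\ell^s)$, so that $u^0=u$. Integrate $w\mathcal B$ over balls of radius $R$ about these centers, and let first $\ell$ and then $R$ tend to infinity. Equation (2) gives $|4-\sum_sB(u^s)|\le1/2$, and since the degrees are integers, $\sum_sB(u^s)=4$.

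Suppose that $B(u^s)\ne0$ for some $s\ge1$. Every direction has at least six images under $O_h$, so $u_\ell$ contains six mutually receding copies of this lump. By (3), $\liminf m(u_\ell)\ge6\times6\pi^2$, which contradicts (21). Hence $B(u)=4$, and $u$ belongs to $\mathcal A$ and obeys (21).

*The energy does not increase in the limit.* By (22), $K$ decreases when $t_\perp$ or $t_3$ increases, so $k(u_\ell)\le K(Z_R(u_\ell))$. For fixed $R$, along a further subsequence,

$$Z_R(u_\ell)\to Z_R(u)+Z'.$$

Here $Z'$ is the limit of the integral of the quadratic part of $z$, with coefficients taken at $u_\ell$ and with argument $\nabla u_\ell-\nabla u$ projected on the tangent space at $u_\ell$. The cross terms vanish because the coefficients are bounded and converge almost everywhere.

At both ends of the segment from $Z_R(u)$ to $Z_R(u)+Z'$ one has $P_\perp,P_3>0$, and $\lambda_1,\lambda_3>0$ by (16). The same then holds along the segment, and (22) gives $\nabla K\cdot Z'\le0$ there. Thus $\limsup k(u_\ell)\le K(Z_R(u))$. Letting $R\to\infty$ shows that $E(u)\le\liminf E(u_\ell)$, so $u$ is a minimizer.

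*The moments of inertia are finite.* Consider the flows of smooth vector fields $V(x,u)$ tangent to $S^3$, with compact support in $x$. They preserve admissibility and $B$, and $m$ and the finite components of $Z$ are differentiable along them. If an $O_h$-invariant functional is stationary at $u$ for symmetric $V$, averaging over the group shows that it is stationary for all $V$.

Suppose that $t_\perp$ or $t_3$ is infinite. Then $u$ is stationary for $m+c\lambda_3$, where $c=0$ if $t_\perp=\infty$ and $c=e^4g_3^2/8$ otherwise. Take $a=1$ in the first case and $a=3$ in the second, so that $\int\phi_a^2=\infty$. In both cases the density of $m+c\lambda_3$ is invariant under rotations in the $(\sigma,\phi_a)$ plane. The corresponding conservation law is

$$\nabla\cdot(\sigma\nabla\phi_a-\phi_a\nabla\sigma+h)=0,\qquad |h|\le\mathrm{const}\,\big(|\xi||\xi^*|+|\phi|^2|\xi|\big).$$

Since $|\nabla\sigma|\le|\phi||\xi|$ and $\phi\in L^6$, it follows that

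$$\Delta(\sigma\phi_a)=\nabla\cdot(h_1+h_2),\qquad h_1\in L^1,\quad h_2\in L^{6/5}.$$

The kernel of $\Delta^{-1}\nabla$ is of order $|x|^{-2}$. It maps $L^1$ into $L^1+L^2$, and it maps $L^{6/5}$ into $L^2$ by the Hardy–Littlewood–Sobolev inequality. No harmonic function can be added, because $\sigma\phi_a\in L^6$. The bounded function $\sigma\phi_a$ thus lies in $L^1+L^2$, and hence in $L^2$. Finally $(1-\sigma)\phi_a=O(|u-u_\infty|^3)$ is in $L^2$, so $\phi_a\in L^2$. This is a contradiction.

**For $e\le4.5$ the quantum energy attains its minimum over all symmetric $B=4$ fields. Every minimizer has finite moments of inertia and $\mu_\perp,\mu_3>0$.**

For the values $f_\pi=59.8$ MeV and $e=4.46$ fitted to the nucleon [6], Eqs. (4) and (18) place its mass between 3.08 and 3.67 GeV. The rational map value of Ref. [9] is 3.585 GeV.

### C. Falloff at large distances

By (22) and the averaging argument, a minimizer is stationary, under all variations, for the local functional

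$$m+\tfrac12\int\big(\mu_\perp^2\rho^2+\mu_3^2\phi_3^2+Q_Z\big), \tag{24}$$

with $Z$ held at its value for $u$. Near the vacuum the field equation linearizes to $\Delta\phi_a=\mu_a^2\phi_a$, with $\mu_1=\mu_2=\mu_\perp$. The doublet and the singlet thus each have their own mass, which a single radial profile cannot represent.

Assume now that $u\to u_\infty$ uniformly at infinity, and let $\mu=\min(\mu_\perp,\mu_3)$. For $|x|>R$ use $\phi$ as a coordinate on $S^3$, and let $M$ be the array of $2\times2$ minors of $\nabla\phi$. The derivative terms in (24) are $\frac12(|\nabla\phi|^2+|M|^2)$, with smooth corrections of order $|\phi|^2$ to their coefficients. The variation $\delta\phi=\psi^2\phi$, with $\psi\ge0$ supported in $|x|>R$, gives

$$\int\psi^2\big[(1-\varepsilon)(|\nabla\phi|^2+|M|^2)+\mu^2|\phi|^2\big]\le\int\psi|\nabla\psi|\,\big[2(1+\varepsilon)|\phi||\nabla\phi|+\varepsilon(|\nabla\phi|^2+|M|^2)\big],$$

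where $\varepsilon\to0$ as $R\to\infty$. Since $\phi$, $\nabla\phi$ and $M$ are in $L^2$, this extends to bounded Lipschitz $\psi$.

Fix $0<\beta<\mu$, and take $\psi=\exp(\beta\min(|x|,\ell))$ for $|x|\ge R+1$, cut off in a fixed way between $R$ and $R+1$. In the outer region $|\nabla\psi|\le\beta\psi$, and

$$2\beta|\phi||\nabla\phi|\le\frac\beta\mu\big(|\nabla\phi|^2+\mu^2|\phi|^2\big).$$

For large $R$ the right side of the integral inequality is therefore absorbed by the left, apart from a constant independent of $\ell$. Letting $\ell\to\infty$ gives

$$\int \exp(2\beta|x|)\,\big(|\xi|^2+|\xi^*|^2+|\phi|^2\big)<\infty\qquad\text{for every }\beta<\mu. \tag{25}$$

### D. The charge form factor

In a state of zero spin and isospin the normalized charge form factor is, in any representation,

$$F_c(q)=\tfrac14\int j_0(q|x|)\,\mathcal B(x)\,d^3x .$$

Let $u\in\mathcal A$ be twice continuously differentiable near the origin. The vector representation of $O_h$ does not occur in the representation carried by $(\sigma,\phi)$, so $\nabla u(0)=0$ and $\mathcal B=O(|x|^3)$. Consider

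$$\Phi(\tau)=\int_0^\infty F_c(q)\,q^2\exp(-\tau q^2)\,dq=\frac{\sqrt\pi}{16\,\tau^{3/2}}\int\mathcal B(x)\exp(-|x|^2/4\tau)\,d^3x .$$

The last expression shows that $\Phi=O(\tau^{3/2})$ and $\Phi'=O(\tau^{1/2})$ as $\tau\to0$.

Recall that $F_c(0)=1$. If $F_c$ never changed sign, $\Phi$ would be positive and would increase as $\tau$ decreases, which is impossible. If $F_c$ changed sign only once, at $q_1$, the same would be true of

$$q_1^2\Phi+\Phi'=\int_0^\infty(q_1^2-q^2)F_c(q)\,q^2\exp(-\tau q^2)\,dq ,$$

and this also tends to zero. **The form factor therefore changes sign at least twice.**

## VI. Discussion

The closed-form quantization of Ref. [9] does not depend on the rational map. It extends to every field because the ordering correction is the squared norm of the two matrices $\Theta$ and $\Xi_i$.

Removing the ansatz changes the role of the representation. In Ref. [9] the fundamental representation was preferred on comparison with data. Here it is singled out by stability. For $j=\frac12$ the moments of inertia control the quantum correction. For $j\ge1$ there are oscillations along an isorotation orbit that increase the correction without changing the corresponding moment. Solitons in higher representations, including those of Refs. [6,7,9], can therefore be at most local minima of (12).

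The double node found in Ref. [9] follows from octahedral symmetry and smoothness alone, and so it is no test of the ansatz or of the quantization. The positions of the nodes, which have been compared with experiment in Refs. [9–11], are not determined by this argument.

Three limitations remain. First, the minimum has been taken within the symmetric class. The lower bound (18) holds for all fields, but it has not been shown that the absolute minimum is octahedral. Second, the minimizer is a weak solution whose regularity has not been established. Equation (25) assumes uniform approach to the vacuum, and the node count assumes smoothness at the center. The Hamiltonian, the stability results, the existence of the minimizer and the positivity of the masses require neither assumption. Third, as in Ref. [9], only the isorotations have been quantized, and the vibrational modes are not included.
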